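\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{definition}{Definition}
\newmdtheoremenv{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\VC}{\mathsf{VC}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{Optimal-Size Randomized Composable Coresets\\ for Vertex Cover and Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose the edges of an $n$-vertex graph are distributed at random among $k$ machines, and each machine sends one small summary, a \emph{randomized composable coreset}, to a coordinator. Assadi and Khanna showed that summaries of size $\widetilde O(n)$ give an $O(\log n)$-approximate vertex cover and an $O(1)$-approximate matching. Later work reached the ratios $2+\eps$ and $3/2+\eps$ with size $O(n\log n)$, while the best lower bound on the size remained $\Omega(n)$.

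We determine the optimal size for vertex cover. For every constant ratio above $2$, and all large $k\le n/\ln^3 n$, it is
\[
\Theta\!\left(\frac{n\log k}{\log\log\log k}\right).
\]
The lower bound allows arbitrary post-processing. It also holds, in bits per machine, for every simultaneous protocol.

For matching, a single matching per machine is enough. As $k$ and the optimum grow, arbitrary maximum matchings give ratio $2+o(1)$, which is tight, and suitably sampled maximum matchings give ratio $3/2+o(1)$. Both statements hold in general graphs.
\end{abstract}

\section{Introduction}

A graph that is too large for one machine can be spread over $k$ machines, each of which reports a short summary to a coordinator. If an adversary distributes the edges, matching and vertex cover need summaries of nearly quadratic size, even for a polylogarithmic approximation~\cite{AKLY}. Assadi and Khanna~\cite{AK} discovered that a random distribution of the edges brings the size down to $\widetilde O(n)$. This paper asks how large the summaries really have to be.

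\paragraph{Randomized Composable Coresets}
We use the model of~\cite{MZ,AK}. A \emph{random $k$-partitioning} of a simple graph $G(V,E)$ sends every edge independently to a uniformly random machine. Machine $i$ receives $G^{(i)}$, knows $V$ and $k$, and may use private coins.

\begin{definition}
A \emph{randomized coreset} for matching is an algorithm by which machine $i$ selects $F_i\subseteq G^{(i)}$. The coordinator returns a maximum matching of $\bigcup_iF_i$. For vertex cover, machine $i$ also selects a \emph{fixed solution} $S_i\subseteq V$. The coordinator returns $\bigcup_iS_i$ together with a minimum vertex cover of the received edges that this set leaves uncovered. The \emph{size} of the coreset is the largest possible value of $|F_i|+|S_i|$.
\end{definition}

Assadi and Khanna obtained ratio $O(\log n)$ for vertex cover with size $O(n\log n)$. For matching they showed that any maximum matching gives ratio $9$. They also proved that a constant ratio needs size $\Omega(n)$ for both problems. Assadi, Bateni, Bernstein, Mirrokni and Stein~\cite{ABBMS} then reached the ratios $2+\eps$ and $3/2+\eps$, with size $O(n\log n)$ for constant $\eps$.

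\subsection{Our Results}

Our main result is a smaller coreset for vertex cover, together with a proof that it cannot be made smaller.

\begin{result}\label{res:vc}
For every constant $\eps>0$, minimum vertex cover has a $(2+\eps)$-approximation randomized coreset of size $O(n\log k/\log\log\log k)$.
\end{result}

\begin{result}\label{res:lb}
For every constant $\alpha$ and all large $k\le n/\ln^3n$, an $\alpha$-approximation randomized coreset for vertex cover has size $\Omega(n\log k/\log\log\log k)$. Any $\alpha$-approximation simultaneous protocol on randomly partitioned inputs sends $\Omega(nk\log k/\log\log\log k)$ bits in total.
\end{result}

The size in Result~\ref{res:vc} is $o(n\log n)$ for every $k\le n$, including the MapReduce setting $k=\sqrt n$. Result~\ref{res:lb} strengthens the bounds $\Omega(n)$ and $\Omega(nk)$ of~\cite{AK}, and it rules out coresets of linear size when $k$ grows. Matching has no such overhead.

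\begin{result}\label{res:mm}
As $k$ and the maximum matching size tend to infinity, any maximum matching is a $(2+o(1))$-approximation randomized coreset. A maximum matching drawn from a suitable distribution is a $(3/2+o(1))$-approximation randomized coreset.
\end{result}

The ratio of the maximum matching coreset was known to lie between $2$ and $3$~\cite{ABBMS}, so the first statement settles it. The second attains the ratio of~\cite{ABBMS} with at most $n/2$ edges per machine.

\paragraph{Limitations}
We do not go below the ratios $2$ and $3/2$. The failure probabilities of our coresets decay with $k$, so they are inverse polynomial in $n$ only when $k$ is large enough. For general protocols, a factor $\log n$ (the cost of naming an edge) separates Results~\ref{res:vc} and~\ref{res:lb}.

\subsection{Our Techniques}

\paragraph{Randomized Coreset for Vertex Cover}
The fixed solutions of all machines are merged. A machine can therefore afford to fix an unneeded vertex only with probability about $1/k$. Degree tests with constant-factor margins reach this confidence at degree $\Theta(\log k)$. We do better because a Poisson variable of mean $\mu$ exceeds $z\gg\mu$ with probability about $(\mu/z)^z$.

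An unreliable peeling process first finds a set $\Lambda$ of vertices that look unneeded. A typical unneeded vertex has $O(\sqrt{\log k})$ neighbors in $\Lambda$ on the machine. So it is safe to fix every vertex with $s\approx\log k/\log\log k$ neighbors in $\Lambda$. After that, a typical unneeded vertex has degree $O(s)$, and it is safe to fix every vertex of degree $\Delta\approx\log k/\log\log\log k$. The main work is to show that the errors of the peeling process are almost independent. We use load-based peeling in the style of Ghaffari et al.~\cite{GGKMR}. We compare it with a hypothetical process that knows an optimal cover, an idea taken from~\cite{AK}.

\paragraph{Randomized Coreset for Matching}
An optimal edge is either likely to be selected when it arrives, or it is blocked and can be charged to selected edges. This dichotomy appears in the analysis of greedy in~\cite{ABM}. We average the charges over many machines to get a fractional matching with small weights, and we round it around the selected optimal edges.

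\paragraph{Lower Bounds}
We build a graph in which almost every unneeded vertex looks, on some machine, exactly like a vertex of a dense core. An edge between two such vertices is hidden among the edges of the core. The machine must therefore describe a constant fraction of the core.

\subsection{Further Related Work}

Kapralov, Maystre and Tardos~\cite{KMT} proved that the matching skeleton of~\cite{GKK}, which has at most $n-1$ edges, gives ratio $2+o(1)$ in bipartite graphs. Our distribution over matchings comes from the same kind of balanced fractional matching; related lotteries are used in fair allocation~\cite{GB}. Assadi, Bateni and Mirrokni~\cite{ABM} obtained ratio $2+\eps$ for weighted matching by sending each edge to several machines. In random-order streams, $(1-\eps)$-approximate matchings can now be found in one pass~\cite{FHM}. That algorithm adapts to earlier parts of the input, which a coreset cannot do.

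\section{Preliminaries}

\paragraph{Notation.}
$\MM(G)$ and $\VC(G)$ are the sizes of a maximum matching and a minimum vertex cover. For edge weights $x$, the \emph{load} of a vertex is the total weight incident on it, and $|x|$ is the total weight. A fractional matching has all loads at most $1$. Throughout, $T:=\ln k$.

\begin{proposition}[Chernoff bounds]\label{prop:ch}
Let $X$ have mean $\mu$ and be a sum of independent variables, each of which lies in $[0,b]$ or is a Poisson variable multiplied by a factor in $[0,b]$. Then
\[
\Pr(X\ge\mu+t)\le e^{-t^2/(2b(\mu+t/3))},\qquad \Pr(X\le\mu-t)\le e^{-t^2/(2b\mu)}.
\]
If $b=1$ and $z\ge\mu$, then $\Pr(X\ge z)\le(e\mu/z)^z$.
\end{proposition}

The next two statements are needed only for matching. The first handles the dependence between the inputs of different machines.

\begin{lemma}\label{lem:machines}
Send items independently to uniformly random machines among $q$. Let $Z_i$ depend only on the items and private coins of machine $i$, and let $0<\eps\le1$.
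\begin{enumerate}
\item[(a)] If $X$ is the average of $t$ of the $Z_i$, all in $[0,1]$, then $\E e^{\lambda(X-\E X)}\le e^{\lambda^2/4t}$ for all real $\lambda$. Hence $\Pr(|X-\E X|>\eps)\le2e^{-\eps^2t}$.
\item[(b)] Let items have weights in $[0,\delta]$ of total at most $1$, where $\delta\ge1/q$. Suppose $0\le Z_i\le W_i$, where $W_i$ is the weight sent to machine $i$. Then $\sum_iZ_i$ deviates from its mean by more than $\eps$ with probability at most $2e^{-\eps^2/32\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Carlen, Lieb and Loss~\cite{CLL} proved that a $q\times q$ matrix with columns $f_j$ has permanent at most $q!\,q^{-q/2}\prod_j\|f_j\|_2$ in absolute value. Taking $f_j=(a_j,b_j,\dots,b_j)$ gives
\[
\frac1q\sum_ia_i\prod_{j\ne i}b_j\le\prod_j\Big(\frac{a_j^2}q+\Big(1-\frac1q\Big)b_j^2\Big)^{1/2}.
\]
Average out the coins and apply this to one item at a time. The result is $\E\prod_ig_i\le\prod_i(\E g_i^2)^{1/2}$ for nonnegative functions $g_i$ of the individual machines. Part (a) follows by Hoeffding's lemma.

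For (b), let $u=2|\lambda|\le1/(2\delta)$. Then
\[
\ln\E e^{2\lambda(Z_i-\E Z_i)}\le\E[e^{uW_i}-1-uW_i].
\]
Also $\E e^{uW_i}\le e^h\le1+h+h^2$, where $h=(u+u^2\delta)\E W_i\le3u/(2q)\le1$. So the right side above is at most $4u^2\delta/q$. It follows that $\E e^{\lambda\sum_i(Z_i-\E Z_i)}\le e^{8\lambda^2\delta}$, and we take $\lambda=\pm\eps/(16\delta)$.
\end{proof}

\begin{proposition}\label{prop:small}
If a simple graph has a fractional matching $x$ with all weights at most $\delta$, then it has a matching of size at least $|x|/(1+\delta)$.
\end{proposition}
\begin{proof}
A set of $2j+1$ vertices spans weight at most $\min\{j+\frac12,\ \delta j(2j+1)\}\le(1+\delta)j$. So $x/(1+\delta)$ satisfies the odd-set inequalities that define the matching polytope~\cite{Edm}.
\end{proof}

\section{Randomized Coresets for Vertex Cover and Matching}

\subsection{A $(2+\eps)$-Approximation Coreset of Optimal Size for Vertex Cover}

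We prove Result~\ref{res:vc} in the following form.

\begin{theorem}\label{thm:vc}
Fix $0<\eps\le1/100$, and let $k\le n$ be sufficiently large. There is a randomized coreset of size $O(n\ln k/\ln\ln\ln k)$ whose output is always a vertex cover, and has size at most $(2+8\eps)\VC(G)$ with probability at least $1-k^{-5}$.
\end{theorem}

For bounded $k$, each machine can split its input at random and simulate a constant number of machines, which gives size $O(n)$.

Set $\gamma=1+\eps$ and
\[
s=\Big\lceil\frac{100T}{\ln T}\Big\rceil,\quad
\Delta=\Big\lceil\frac{100T}{\ln\ln T}\Big\rceil,\quad
w_j=\frac{\gamma^{-j}}{k\sqrt T},\quad
r_j=\frac{\eps\gamma^{-j/2}}{20k},\quad
r=\frac1{8k}.
\]
Let $j_0=\lceil4\ln T/\ln\gamma\rceil$, and let $J>j_0$ be the least such index with $w_J\le1/n$.

A machine first converts its input $H$ into independent samples. For each ordered pair $(v,u)$ of vertices adjacent in $G$, it obtains Poisson variables $P_j(v,u)$ of mean $r_j$ for $1\le j\le J$, and Poisson variables $Q(v,u),Q'(v,u)$ of mean $r$.

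This is possible without knowing $G$. The means belonging to one edge add up to some $\lambda\le1/k$. For each edge of $H$, with probability $k(1-e^{-\lambda})$ the machine draws that edge's variables conditioned on not all being zero. All other variables are zero. Over the choice of $H$ and the coins, the variables are independent with the required laws.

\begin{mdframed}
$\textsf{ThreeTests}(H)$.
\begin{enumerate}
\item Initially all vertices are alive. Run rounds $j=J,J-1,\dots,1$. In round $j$, a living vertex $u$ has level $y_j(u)=w_j$, and a dead vertex keeps the level of the round in which it died. Simultaneously, each living $v$ dies if
\[
\widehat L_j(v):=\frac1{r_j}\sum_uP_j(v,u)\,y_j(u)\ge1 .
\]
Let $S^0$ be the vertices that die in rounds $j>j_0$, and let $\Lambda$ be the final survivors.
\item Let $S^1=\{v:\sum_{u\in\Lambda}Q(v,u)\ge s\}$.
\item Let $S^2=\{v:\sum_{u\notin S^0\cup S^1}Q'(v,u)\ge\Delta\}$.
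\item Return $S=S^0\cup S^1\cup S^2$ and the edges of $H-S$. If there are more than $20\Delta n$ such edges, return $V$ and no edges instead.
\end{enumerate}
\end{mdframed}

Fix a minimum vertex cover $C$ of $G$. Let $\tau=|C|$ and $I=V\setminus C$. The theorem rests on the following lemma.

\begin{lemma}\label{lem:vc}
There is a set $R^\star\subseteq I$, independent of $H$ and of the coins, such that $|R^\star|\le(1+7\eps)\tau$ and $\E|S\setminus(C\cup R^\star)|\le\tau k^{-8}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
The size is at most $20\Delta n+n$. Every edge is either sent or covered by a fixed solution, so the output is feasible.

We next show that the fallback in step 4 is rare. Given $H$, each of its edges has a nonzero $Q'$ variable independently with probability $k(1-e^{-2r})\ge1/5$. A fixed vertex set spanning more than $20\Delta n$ edges of $H$ therefore spans at least $\Delta n$ such edges, except with probability $e^{-\Delta n}$. By step 3, the set $V\setminus S$ spans fewer. So some machine uses the fallback with probability at most $k2^ne^{-\Delta n}\le k^{-6}$.

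By Lemma~\ref{lem:vc} and Markov's inequality, except with probability $k^{-6}$, the sets $S$ of all machines together contain at most $\eps\tau$ vertices outside $C\cup R^\star$. The part of $C$ outside the fixed solutions covers the remaining edges. Hence the output has size at most $|C\cup\bigcup_iS_i|\le(2+8\eps)\tau$.
\end{proof}

To prove Lemma~\ref{lem:vc}, we compare step 1 with a deterministic process.

\begin{mdframed}
\textbf{The ideal process.} Delete from $G$ the edges inside $C$. Run the same rounds on this bipartite graph, with levels $y^\circ_j$ and exact sums $L^\circ_j(v)=\sum_{u\in N(v)}y_j^\circ(u)$. A living $v\in C$ dies if $L_j^\circ(v)\ge1+2\eps$. A living $v\in I$ dies if $L_j^\circ(v)\ge1-2\eps$.
\end{mdframed}

Let $G_j$ be the subgraph of this bipartite graph induced by the vertices alive at the start of round $j$. Let $G_0$ be induced by the final survivors, which get level $w_0$; this defines $y^\circ_0$ and $L^\circ_0$. Put $I_0=I\cap V(G_0)$ and $R=I\setminus I_0$.

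\begin{claim}\label{clm:ideal}
$G_j$ has maximum degree at most $2/w_j$ and at most $2\tau/w_j$ edges. Moreover, $|R|\le(1+6\eps)\tau$, and $\sum_{v\in I_0}L_j^\circ(v)\le2\tau$ for every $j$.
\end{claim}
\begin{proof}
The sums start at no more than $1$ and grow by a factor of at most $\gamma$ per round. So $L_j^\circ(v)\le\gamma(1+2\eps)\le2$ for $v\in G_j$. This gives the first two bounds.

Give each edge $uv$ between $C$ and $I$ the weight $\min\{y_0^\circ(u),y_0^\circ(v)\}$. The load of $v$ is then $L_j^\circ(v)$ for the smallest $j$ with $v\in G_j$. Loads are at most $\gamma(1+2\eps)$ on $C$ and at least $1-2\eps$ on $R$. The two sides have equal total load, which gives the other two bounds.
\end{proof}

We say that a vertex $v\in G_j$ \emph{errs in round $j$} in either of two cases:
\begin{itemize}
\item $v\in C$ dies in round $j$ of the ideal process, but is still alive after round $j$ of the real one;
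\item $v\in I$ survives round $j$ of the ideal process, but dies in round $j$ of the real one.
\end{itemize}
If $u$ has not erred before round $j$, then $y_j(u)\le y_j^\circ(u)$ for $u\in C$, and $y_j(u)\ge y_j^\circ(u)$ for $u\in I$.

For $v\in G_j$, let $e_j(v)$ count the neighbors of $v$ on the other side that erred in rounds $i>j$. Given the earlier rounds, the mean of $\widehat L_j(v)$ is therefore
\begin{equation}\label{eq:sandwich}
\text{at most }L_j^\circ(v)+w_je_j(v)\ \text{ if }v\in I,\qquad
\text{at least }L_j^\circ(v)-w_je_j(v)\ \text{ if }v\in C.
\end{equation}
Its Poisson summands have factors at most $1/\beta_j$, where $\beta_j=r_j/w_j=\eps\sqrt T\gamma^{j/2}/20$. By Proposition~\ref{prop:ch}, if $w_je_j(v)\le\eps$, then $v$ errs in round $j$ with conditional probability at most $\eta_j:=e^{-\eps^2\beta_j/8}$.

Given the earlier rounds, different vertices use independent variables. So, by the standard coupling, there are mutually independent events ``$v$ is \emph{unlucky} in round $j$'', of probability $\eta_j$ and independent of $Q$ and $Q'$, such that
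\begin{equation}\label{eq:unlucky}
v\text{ errs in round }j\text{ and }w_je_j(v)\le\eps\quad\Longrightarrow\quad v\text{ is unlucky in round }j.
\end{equation}
Let $D=2/w_{j_0}$. For large $k$, our parameters satisfy
\begin{equation}\label{eq:params}
\sum_{j\ge1}\gamma^j\eta_j\le\frac\eps{20},\qquad\sum_{j>j_0}\frac{\eta_j}{w_j}\le k^{-20},\qquad D\le kT^5 .
\end{equation}
The middle bound uses $\beta_j\ge\eps T^{5/2}\gamma^{(j-j_0)/2}/20$.

We now show that almost all errors are unlucky events. For $0\le j\le J$, call $v\in G_j$ \emph{crowded at $j$} if there are more than $\eps/w_j$ pairs $(u,i)$ such that $i>j$, $uv\in G_i$, and $u$ is unlucky in round $i$. Call $v\in G_j$ \emph{tainted at $j$} if it is crowded at $j$, or if for some $i>j$ it has a neighbor in $G_i$ that is tainted at $i$. A vertex is \emph{tainted} if it is tainted at some $j$.

\begin{claim}\label{clm:taint}
If $v\in G_j$ is not tainted at $j$, then $w_je_j(v)\le\eps$, and each neighbor counted by $e_j(v)$ was unlucky in the round in which it erred. The expected number of tainted vertices is at most $\tau e^{-k}$.
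\end{claim}
\begin{proof}
Use downward induction on $j$. If a neighbor $u$ erred in round $i>j$, then $uv\in G_i$, so $u$ is not tainted at $i$. By induction and~\eqref{eq:unlucky}, $u$ is unlucky in round $i$. Since $v$ is not crowded at $j$, the first statement follows.

The number of pairs in the definition of crowding is a sum of independent indicators. Its mean satisfies $\mu_j(v)\le\sum_{i>j}2\eta_i/w_i\le z/10$, where $z=\eps/w_j$. Thus $v$ is crowded at $j$ with probability at most $(e\mu_j(v)/z)^z\le\mu_j(v)e^{-z}$. Also
\[
\sum_v\mu_j(v)\le\sum_{i>j}2|E(G_i)|\eta_i\le\tau/w_j .
\]
Taint spreads from a vertex crowded at $j$ along walks that take at most one step in each of $G_j,\dots,G_1$, in this order. Such walks reach at most $(3/w_j)^j$ vertices. The expected number of tainted vertices is therefore at most
\[
\tau\sum_{j\ge0}(3/w_j)^{j+1}e^{-\eps/w_j}\le\tau e^{-k},
\]
because $1/w_j=k\sqrt T\gamma^j$ and $k$ is large.
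\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vc}]
Call $u\in C\cap V(G_{j_0})$ \emph{light} if it has at most $32ks$ neighbors in $I_0$, and \emph{heavy} otherwise. Let $R'$ be the set of vertices of $I_0$ with more than $32ks/\eps$ light neighbors. Then $|R'|\le\eps\tau$, and we take $R^\star=R\cup R'$.

A heavy vertex is \emph{starved} if more than half of its neighbors in $I_0$ are unlucky in some round. By~\eqref{eq:params} and Proposition~\ref{prop:ch}, this has probability at most $e^{-k}$. Call $v\in I_0$ \emph{clean} if:
\begin{enumerate}
\item[(i)] no vertex within distance two of $v$ in $G_{j_0}$, including $v$, is tainted;
\item[(ii)] for every $i>j_0$, no neighbor of $v$ in $G_i$ is unlucky in round $i$;
\item[(iii)] $v$ has no starved neighbor.
\end{enumerate}
The expected number of vertices of $I_0$ that are not clean is at most
\[
3D^2\tau e^{-k}+\sum_{i>j_0}|E(G_i)|\eta_i+D\tau e^{-k}\le\tau k^{-10}.
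\]
By Claim~\ref{clm:taint}, a clean $v$ has $e_j(v)=0$ for all $j\ge j_0$. It remains to count the clean vertices outside $R'$ that enter each of $S^0,S^1,S^2$.

\emph{The set $S^0$.} Condition on the rounds before a round $j>j_0$, and let $v\in I_0$ have $e_j(v)=0$. By~\eqref{eq:sandwich}, the mean of $\widehat L=\widehat L_j(v)$ is at most $L_j^\circ(v)<1-2\eps$. The Poisson identity $\E[Pf(P)]=\E P\cdot\E f(P+1)$ gives
\[
\Pr(\widehat L\ge1)\le\E[\widehat L\,\mathbf 1_{\widehat L\ge1}]\le L_j^\circ(v)\Pr(\widehat L\ge1-1/\beta_j)\le L_j^\circ(v)\eta_j .
\]
By Claim~\ref{clm:ideal} and~\eqref{eq:params}, the sum over all such $v$ and $j$ is at most $\tau k^{-10}$.

Every neighbor of a clean $v$ that lies outside $G_{j_0}$ belongs to $S^0$, because $e_{j_0}(v)=0$. So a clean vertex that is isolated in $G_{j_0}$ enters neither $S^1$ nor $S^2$. At most $D\tau\le k^2\tau$ vertices of $I_0$ are not isolated in $G_{j_0}$. Condition on step 1 and on the unlucky events, and fix such a clean vertex $v\notin R'$.

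\emph{The set $S^1$.} A neighbor of $v$ in $\Lambda$ either lies in $G_0$ or has erred. So $v$ has at most $(2+\eps)/w_0\le3k\sqrt T$ neighbors in $\Lambda$. Its count in step 2 is Poisson with mean at most $\sqrt T$. Hence $\Pr(v\in S^1)\le(e\sqrt T/s)^s\le k^{-40}$.

\emph{The set $S^2$.} Let $u$ be a heavy neighbor of $v$. The neighbors of $u$ in $I_0$ are untainted, and at least half of them are never unlucky. These never err, so they lie in $\Lambda$. The count of $u$ in step 2 thus has mean at least $16ksr=2s$, and $\Pr(u\notin S^1)\le e^{-s/4}$.

These events are independent for different $u$, and $De^{-s/4}\le k/10$. So, except with probability $e^{-k}$, at most $k$ heavy neighbors of $v$ lie outside $S^1$. In that case $v$ has at most $33ks/\eps$ neighbors outside $S^0\cup S^1$, and its count in step 3 is Poisson with mean at most $5s/\eps$. Therefore
\[
\Pr(v\in S^2)\le e^{-k}+\Big(\frac{5es}{\eps\Delta}\Big)^{\Delta}\le k^{-40},
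\]
since $\ln(\Delta/s)=(1-o(1))\ln\ln T$. Adding all the contributions proves the lemma.
\end{proof}

\subsection{A Single Maximum Matching as a Coreset}

We now formalize Result~\ref{res:mm}. The algorithm \textsf{BalancedMatching}, given below, returns a random maximum matching of its input.

\begin{theorem}\label{thm:mm}
Let $\nu=\MM(G)$ and $0<\eps<1$. If every machine returns a maximum matching, possibly by a different algorithm, let $\theta=1/2$. If every machine runs \textsf{BalancedMatching}, let $\theta=2/3$. Then $\MM(\bigcup_iF_i)\ge(\theta-\eps)\nu$, except with probability
\[
O(1/\eps)\cdot\exp\big(-\Omega(\eps^2\min\{\eps k,\nu\})\big).
\]
\end{theorem}

Both cases follow from one property. Let $\kappa\in\{1/2,1\}$ and $\theta=1/(1+\kappa)$. Algorithms $\ALG_1,\dots,\ALG_k$ that return matchings are \emph{$\kappa$-responsive} if there is a function $\psi(H,e)\in[0,1]$, defined for non-edges $e$ of $H$, such that for every $i$ and $H$:
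\begin{enumerate}
\item[(R1)] $\Pr(e\in\ALG_i(H+e))\ge\theta\,\psi(H,e)$ for every non-edge $e$.
\item[(R2)] There are \emph{charges} $0\le f(u,c)\le2\Pr(uc\in\ALG_i(H))$ on ordered pairs such that $\sum_uf(u,c)\le\kappa$ for every $c$. Writing $\out(u)=\sum_cf(u,c)$, they satisfy $\out(u)+\out(v)\ge1-\psi(H,uv)$ for every non-edge $uv$.
\end{enumerate}

\begin{lemma}\label{lem:compose}
The conclusion of Theorem~\ref{thm:mm} holds for $\kappa$-responsive algorithms.
\end{lemma}

\begin{lemma}\label{lem:balanced}
\textsf{BalancedMatching} returns a maximum matching and is $1/2$-responsive.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
It suffices to show that arbitrary maximum matching algorithms are $1$-responsive. Take $\psi(H,e)=\MM(H+e)-\MM(H)$ and $f(u,c)=\Pr(uc\in\ALG_i(H))$. If $\psi=1$, then every maximum matching of $H+e$ contains $e$. If $\psi=0$, then every maximum matching of $H$ covers an endpoint of $e$.
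\end{proof}

Call a fractional matching $x$ of $H$ \emph{balanced} if it minimizes $\sum_va_v^2$, where $a_v$ is one minus the load of $v$. Write $p^+=\max\{p,0\}$. The Karush--Kuhn--Tucker conditions give \emph{prices} $p_v\le1$ such that
\begin{equation}\label{eq:kkt}
a_v=p_v^+,\qquad p_u+p_v\le0\ \text{ for }uv\in H,\qquad p_u+p_v=0\ \text{ if }x_{uv}>0 .
\end{equation}
Let $V_-,V_0,V_+$ be the sets of vertices with negative, zero and positive price. All neighbors of $V_+$ lie in $V_-$. The support of $x$ joins $V_-$ to $V_+$ or lies inside $V_0$, and it saturates $V_-\cup V_0$.

\begin{mdframed}
$\textsf{BalancedMatching}(H)$.
\begin{enumerate}
\item Compute a balanced $x$. On $H[V_0]$, replace it by a perfect fractional matching made of disjoint edges of weight $1$ and odd cycles of weight $1/2$, with as few cycles as possible.
\item Sample a matching between $V_-$ and $V_+$ with marginals $x$. Add the edges of weight $1$ in $V_0$. In each odd cycle, skip a uniformly random vertex and match the others.
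\end{enumerate}
\end{mdframed}

Step 1 is possible because the vertices of the fractional matching polytope have this half-integral form. It preserves the loads and~\eqref{eq:kkt}. Step 2 uses the integrality of the bipartite matching polytope. It outputs each edge $e$ with probability at least $\frac23x_e$.

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
The output saturates $V_-$, and $\MM(H)\le|V_-|+\MM(H[V_0])$. Its part in $V_0$ is maximum by an argument of Uhry and Balas~\cite{Uhry,Balas}. An augmenting path would contain an alternating subpath that joins two different odd cycles and meets no cycle in between. Switching along it would remove both cycles, contradicting step 1.

Let $\psi(H,e)$ be the least value of $x'_e$ over balanced fractional matchings $x'$ of $H+e$. Then (R1) holds. Put $f(u,c)=x_{uc}(1+a_c)/2\le x_{uc}$. We have $\sum_uf(u,c)=(1-a_c^2)/2\le1/2$. By~\eqref{eq:kkt},
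\[
\out(u)=(1-p_u^+)\big(1+(-p_u)^+\big)/2=(1-p_u)/2 .
\]
So (R2) follows once we show that $p_u+p_v\le2x'_e$, for $e=uv$ and every balanced $x'$ of $H+e$. Let $a'$ and $p'$ belong to $x'$.

We first prove that $\|a-a'\|_1\le2x'_e$. Let $X=\{w:p_w>p'_w\}$ and $Y=\{w:p_w<p'_w\}$. By~\eqref{eq:kkt}, an edge of $H$ with positive $x'$-weight that meets $X$ has its other end in $Y$. Likewise, an edge with positive $x$-weight that meets $Y$ has its other end in $X$. For the loads $\ell$ and $\ell'$, this gives
\[
\ell'(X)\le\ell'(Y)+2x'_e,\qquad \ell(Y)\le\ell(X).
\]
Now $\ell'-\ell=a-a'$ is nonnegative on $X$, nonpositive on $Y$, and zero elsewhere. Adding the two inequalities proves the bound.

If $x'_e=1$, then $p_u+p_v\le2x'_e$ is trivial. Otherwise, since $p'_u+p'_v\le0$, we may assume $p'_u\le0$. Then $x'$ saturates $u$, so $x'_{uc}>0$ for some edge $uc\in H$. We have $p'_c=-p'_u\ge p'_v$ and $p_c\le-p_u$. Hence $a'_u=0$, $a'_c\ge a'_v$ and $a_c\le(-p_u)^+$, and so
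\[
2x'_e\ge(a_u-a'_u)+(a_v-a'_v)+(a'_c-a_c)\ge p_u^++p_v^+-(-p_u)^+\ge p_u+p_v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
It suffices to obtain $(\theta-O(\eps))\nu$. We may assume that $\eps\le1/4$ and that $\eps^3k$ is large. Let $t=\lceil\eps k\rceil\le k/2$. Call an event \emph{likely} if it fails with probability $O(1/\eps)e^{-\Omega(\eps^2\min\{t,\nu\})}$.

Machines $1,\dots,t$ are \emph{early}, and the others are \emph{late}. Let $\cF$ denote the early inputs. Fix a maximum matching $M^\star$ of $G$. Let $M\subseteq M^\star$ be the part sent to late machines, and let $W$ be its vertex set.

\emph{Step 1: the target value.} For $e\in M^\star$, let $g_e(H)=\psi(H-e,e)$, where $H-e$ omits the edge $e$. Define
\[
\bar g_e=\frac1t\sum_{i\le t}g_e(G^{(i)}),\qquad m_e=\E[g_e(G^{(k)})\mid\cF],\qquad z_e=\theta\min\{\bar g_e,m_e\}.
\]
Each of $\bar g_e$ and $m_e$ is within $\eps$ of $\E g_e(G^{(1)})$, except with probability $2e^{-\eps^2t}$. For $\bar g_e$ this is Lemma~\ref{lem:machines}(a). For $m_e$ we also use Jensen's inequality, since $m_e$ is the conditional mean of the average over the late machines. By Markov's inequality, and a Chernoff bound for $|M|$, it is likely that
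\begin{equation}\label{eq:target}
\sum_{e\in M}\big(z_e+\theta(1-\bar g_e)\big)\ge(\theta-O(\eps))\nu .
\end{equation}
Condition on $\cF$ from now on. Put $z_w=z_e$ if $w\in e\in M$, and $z_w=0$ for $w\notin W$.

\emph{Step 2: the early machines.} Take the charges $f_i$ of each early machine. Lower them so that $\out(u)+\out(v)=1-g_{uv}(G^{(i)})$ for $uv\in M$, and $\out(w)=0$ for $w\notin W$. If $uc\in F_i$ for an early $i$, set
\[
y(u,c)=\frac\theta t\cdot\frac{f_i(u,c)}{\Pr(uc\in F_i\mid G^{(i)})}\le\frac2t .
\]
Otherwise set $y(u,c)=0$. The edge $uc$ gets weight $y(u,c)+y(c,u)$.

The load $L_w$ of a vertex $w$ is a sum of $t$ independent terms in $[0,4/t]$, one for each machine. Its mean is at most $1-z_w$, because $\theta(1-\bar g_e+\kappa)=1-\theta\bar g_e$. The total weight $|y|$ is a sum of $t$ independent terms in $[0,4\nu/t]$, with mean $\theta\sum_{e\in M}(1-\bar g_e)$.

Delete all weight at vertices with $L_w>1-z_w+\eps$. Whatever one machine contributes to $L_w$, the other machines push $L_w$ over this bound with probability $e^{-\Omega(\eps^2t)}$. So the expected deleted weight is at most $2\nu e^{-\Omega(\eps^2t)}$. It is therefore likely that the remaining weights satisfy
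\begin{equation}\label{eq:early}
|y|\ge\theta\sum_{e\in M}(1-\bar g_e)-2\eps\nu .
\end{equation}
Condition on these weights too, and keep the names $y$ and $L_w$. Let $O_u=\sum_cy(u,c)$.

\emph{Step 3: the late machines.} For the analysis, let each late machine $i$ \emph{mark} some edges of $F_i\cap M$. Given its input, it marks $e\in G^{(i)}\cap M$ with overall probability $z_eg_e(G^{(i)})/m_e$, or never if $m_e=0$. This is possible by (R1). Since $G^{(i)}-e$ is independent of the location of $e$, the edge $e$ is marked with probability exactly $z_e$.

Let $\xi_w=0$ if $w$ lies on a marked edge, and $\xi_w=1/(1-z_w)$ otherwise. Then $\xi_w\in[0,3]$ and $\E\xi_w=1$. Lemma~\ref{lem:machines}(b), applied to the late machines, concentrates every nonnegative combination of the marks, and hence of the $\xi_w$. In particular, it is likely that
\begin{equation}\label{eq:late}
\#\{\text{marked edges}\}\ge\sum_{e\in M}z_e-\eps\nu,\qquad\sum_{u\in W}\xi_uO_u\ge|y|-\eps\nu .
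\end{equation}
Call $w$ \emph{bad} if $\sum_c(y(w,c)+y(c,w))\xi_c>L_w+\eps$ or $\sum_cy(w,c)\xi_c<O_w-\eps$. The coefficients in these sums are $O(1/t)$, because $G$ is simple, and they add up to $O(1)$. So $w$ is bad with probability $4e^{-\Omega(\eps^2t)}$. Since $\sum_wL_w\le8\nu$, it is likely that $\sum_{w\text{ bad}}L_w\le\eps\nu$.

\emph{Step 4: rounding.} Set $y'(u,c)=y(u,c)\xi_u\xi_c$ if neither end is bad, and $y'(u,c)=0$ otherwise. These weights avoid the endpoints of marked edges and are at most $36/t$ per edge. The load at $w$ is at most $(1-z_w+2\eps)/(1-z_w)\le1+6\eps$. Their total is
\[
|y'|\ge\sum_{u\in W}\xi_uO_u-3\eps|W|-12\sum_{w\text{ bad}}L_w\ge|y|-O(\eps\nu).
\]
By Proposition~\ref{prop:small}, their support contains a matching of size $|y|-O(\eps\nu)$. Add the marked edges to it, and apply \eqref{eq:target}, \eqref{eq:early} and \eqref{eq:late}.
\end{proof}

\section{Lower Bounds for Coresets and Protocols for Vertex Cover}

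We prove Result~\ref{res:lb}. The coordinator may compute its output from the summaries in any way, and public coins are allowed.

\begin{theorem}\label{thm:lb}
Fix $\alpha\ge1$, and let $k\le n/\ln^3n$ be sufficiently large. Suppose that on every $n$-vertex graph the coordinator outputs a vertex cover of size at most $\alpha\VC(G)$ with probability at least $2/3$.
\begin{enumerate}
\item[(a)] If machine $i$ sends at most $b_i$ bits, then $\sum_ib_i=\Omega(nk\ln k/\ln\ln\ln k)$.
\item[(b)] If each machine sends a vertex set and a subset of its edges, then on some input some machine sends $\Omega(n\ln k/\ln\ln\ln k)$ edges.
\end{enumerate}
\end{theorem}

In this section, $o(1)$ refers to $k\to\infty$, and
\[
\rho=\frac1{100\alpha},\qquad s=\frac T{100\ln T},\qquad\Delta=\frac T{100\ln\ln T}.
\]
As in~\cite{AK}, we assign all vertex pairs to machines before deciding which pairs are edges.

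\begin{mdframed}
\textbf{Distribution $\cD$.}
\begin{enumerate}
\item Assign each pair $e$ of vertices to an independent uniform machine $\Pi(e)$.
\item Independently label each vertex a \emph{hub} with probability $\rho$, a \emph{decoy} with probability $\rho$, and \emph{plain} otherwise.
\item Make each pair an edge independently, with probability $k/n$ times its \emph{rate}:
\[
\begin{array}{l|ccc}
&\text{hub}&\text{decoy}&\text{plain}\\\hline
\text{hub}&\Delta&s&s\\
\text{decoy}&s&1&1\\
\text{plain}&s&1&\rho/k
\end{array}
\]
\item Give each edge $e$ to machine $\Pi(e)$.
\end{enumerate}
\end{mdframed}

The hubs, the decoys, and one end of each plain--plain edge form a vertex cover. So $\VC(G)\le3\rho n$ with probability $1-o(1)$. Let $X$ be the coordinator's output, replaced by $\emptyset$ if it has more than $3\alpha\rho n=0.03n$ vertices. Under $\cD$, the set $X$ is a vertex cover with probability at least $2/3-o(1)$.

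We now plant two plain vertices that one machine takes for hubs.

\begin{mdframed}
\textbf{Distribution $\cP_b$, for $b\in\{0,1\}$.}
\begin{enumerate}
\item Sample $\Pi$ and a uniform ordered pair $(u,v)$ of distinct vertices. Let $i=\Pi(uv)$.
\item Sample labels $L$ conditioned on $u$ and $v$ being hubs. Sample the input $H$ of machine $i$ according to $L$, except that $uv$ is an edge exactly when $b=1$.
\item Obtain $L'$ from $L$ by making $u$ and $v$ plain, and making all their plain neighbors in $H$ decoys.
\item Sample the inputs of the other machines according to $L'$. The final labels are $L'$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:plant}
In total variation distance, the inputs under $\cP_1$ are $o(1)$-close to those under $\cD$. For every fixed $u$, the inputs under $\cP_0$ are $o(1)$-close to those under $\cD$ conditioned on $u$ being plain.
\end{lemma}

\begin{proof}
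Call an outcome \emph{typical} if two conditions hold. First, every vertex lies in at most $2n/k$ pairs of each machine. Second, apart from $uv$, the graph $H$ has at most $8\Delta$ edges from $\{u,v\}$ to hubs and at most $8s$ edges from $\{u,v\}$ to other vertices. By Chernoff bounds, an outcome is typical with probability $1-o(1)$.

For fixed $(u,v)$, let $\omega_{uv}$ be the density, with respect to $\cD$, of the typical part of $\cP_b$. It is a function of $\Pi$, $L'$ and the input of machine $\Pi(uv)$, because the other inputs have the same conditional law in both distributions.

\emph{The density is small.} A typical $(\Pi,L',H)$ arises from at most $2^{8s}$ labelings $L$. For each of them, compare its probability in $\cP_b$ with the probability of $(\Pi,L',H)$ in $\cD$, factor by factor:
\begin{itemize}
\item The labels contribute at most $2\rho^{-8s}$.
\item Edges from $\{u,v\}$ to hubs contribute at most $(\Delta/s)^{8\Delta}$. Edges from $\{u,v\}$ to other vertices, which are all decoys in $L'$, contribute at most $s^{8s}$.
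\item Non-edges at $u$ or $v$, other than $uv$, contribute at most $1$, since their rates do not increase from $L$ to $L'$.
\item At most $16sn/k$ other pairs of machine $i$ change rate, all from $\rho/k$ to $1$. They contribute at most $(1-k/n)^{-16sn/k}\le e^{32s}$.
\item The pair $uv$ contributes at most $2$ if $b=0$, and $n/\rho$ if $b=1$.
\end{itemize}
Leaving out the factor $n/\rho$, the logarithm of the total is at most
\[
8\Delta\ln\ln T+8s\ln T+O(s)\le T/5 .
\]
Hence $\omega_{uv}\le k^{1/5}$ if $b=0$. If $b=1$, then $\omega_{uv}\le k^{1/5}n/\rho$, and $\omega_{uv}$ vanishes unless $uv$ is a plain--plain edge.

\emph{The labels barely change.} Given $(\Pi,u,v)$, the labels $L'_w$ for $w\ne u,v$ are independent. For typical $\Pi$, their laws differ from the original law at no more than $4n/k$ vertices, each by at most $2ks/n$. The total relative entropy is $O(ks^2/n)=o(1)$. So $(\Pi,L')$ is $o(1)$-close to its law under $\cD$ conditioned on $u$ and $v$ being plain. The number of plain vertices is concentrated. Averaging over $v$ therefore removes the conditioning on $v$, up to $o(1)$, and the same holds for $u$.

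\emph{Averaging over machines.} Let $W$ be the average of $\omega_{uv}$ over all $(u,v)$ if $b=1$, and over all $v$ if $b=0$. Write $W=\sum_jW_j$, where $W_j$ collects the terms with $\Pi(uv)=j$. Under $\cD$, the $W_j$ are independent given $\Pi$ and the labels.

If $b=0$, then $W_j=O(k^{1/5}/k)$. If $b=1$, then $W_j=O(k^{1/5}Y_j/n)$, where $Y_j$ counts the plain--plain edges of machine $j$. This count is dominated by a binomial variable of mean $\Theta(n/k)$, so $\E Y_j^2=O(n^2/k^2)$. In both cases $\sum_j\E W_j^2=O(k^{-3/5})$.

Thus $W$ is $o(1)$-close in $L_1(\cD)$ to its conditional mean given $\Pi$ and the labels. By the previous paragraph, that mean is $o(1)$-close to $1$ if $b=1$, and to $\mathbf 1[u\text{ is plain}]/(1-2\rho)$ if $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Under $\cP_1$, the pair $uv$ is an edge. By Lemma~\ref{lem:plant} and the symmetry between $u$ and $v$,
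\begin{equation}\label{eq:gap}
\Pr_{\cP_1}(X\cap\{u,v\}\ne\emptyset)\ge\frac23-o(1),\qquad
\Pr_{\cP_0}(X\cap\{u,v\}\ne\emptyset)\le\frac{2\cdot0.03}{1-2\rho}+o(1)\le0.07 .
\end{equation}
We show that this gap forces a long summary.

Pick a uniform machine $i$, and sample $\Pi$, labels $L$ and the input $H$ of machine $i$ from $\cD$. Let $\mathcal N$ be the set of hub--hub pairs assigned to machine $i$, and let $K=H\cap\mathcal N$. Let $Z$ consist of $i$, $\Pi$, $L$, $H\setminus K$, all coins of the protocol, and the random numbers used to generate the other machines' edges from a labeling. Given $Z$, the set $K$ contains each pair of $\mathcal N$ independently with probability $p=k\Delta/n=o(1)$.

For any $uv\in\mathcal N$, steps 3 and 4 of $\cP_b$ can be carried out from $Z$ and $uv$ alone. So $Z$, $uv$ and the summary of machine $i$ determine $X$. Let $A\subseteq\mathcal N$ be the set of pairs $uv$ for which this $X$ meets $\{u,v\}$. Then $A$ is a function of $Z$ and the summary.

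Put $N=\binom n2\rho^2/k$ and $m=pN=\rho^2\Delta(n-1)/2$. Conditioning on a given pair lying in $K$ produces $\cP_1$, and conditioning on it lying in $\mathcal N\setminus K$ produces $\cP_0$. Summing~\eqref{eq:gap} over all pairs gives
\[
\E|K\cap A|\ge(2/3-o(1))m,\qquad\E|A\setminus K|\le0.07N .
\]
Hence $\E|A|\le0.08N$, and
\begin{equation}\label{eq:adv}
\E\big[|K\cap A|-2p|A|\big]\ge m/2 .
\end{equation}
On the other hand, every set $A'\subseteq\mathcal N$ determined by $Z$ satisfies
\begin{equation}\label{eq:mgf}
\E\big[e^{|K\cap A'|-2p|A'|}\mid Z\big]=\big(1+(e-1)p\big)^{|A'|}e^{-2p|A'|}\le1 .
\end{equation}

\emph{Part (a).} Given $Z$, the set $A$ takes at most $2^{b_i+1}$ values. Sum~\eqref{eq:mgf} over them and apply Jensen's inequality. The left side of~\eqref{eq:adv} is then at most $\frac1k\sum_i(b_i+1)$. So $\sum_ib_i=\Omega(km)$.

\emph{Part (b).} The summary is a pair $(S,F)$ with $F\subseteq H$. Let $\lambda=\rho^2/10$. For a fixed candidate $(S,F)$, conditioning on $F\subseteq H$ does not change the law of $K\setminus F$. Sum the analogue of~\eqref{eq:mgf} over all candidates, with weight $\lambda^{|F|}$. For the actual summary, this gives
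\[
\E\big[\lambda^{|F|}e^{|(K\cap A)\setminus F|-2p|A|}\mid Z\big]
\le2^n\,\E\big[(1+\lambda)^{|H|}\mid Z\big]\le2^ne^{\lambda\E[|H|\,\mid Z]} .
\]
We have $\E|H|\le\Delta(n-1)/2$. Jensen's inequality and~\eqref{eq:adv} now yield
\[
\frac m2\le\big(1+\ln(1/\lambda)\big)\E|F|+n+\frac m{10}.
\]
Since $n=o(m)$, we conclude that $\E|F|=\Omega(m)=\Omega(n\ln k/\ln\ln\ln k)$.
\end{proof}

\end{document}
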